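\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Inverse source and medium problems in elastodynamics\\ from a single seismogram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the simultaneous recovery of a source and an elastic body from one passive seismogram, that is, from one component of the displacement at one point. The body is embedded in a known realization of an infinite medium whose density has independent random fluctuations, which may be arbitrarily weak. We prove that, almost surely, the tail of this single function of time determines the Dirichlet-to-Neumann map of the body and the whole field radiated by the source. One null set serves for all bodies, all radiating sources and all receivers. It follows that one seismogram determines the density and both Lam\'e parameters of a smooth isotropic body, together with a separated source, an initial state or a rupture. For the scalar wave equation, one point detector determines a bounded measurable sound speed and arbitrary nonzero compactly supported initial data. The proof uses the Laplace transform at low frequencies.

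\medskip\noindent{\bf Keywords:} Inverse source problems, Lam\'e system, passive measurement, random media, uniqueness.
\end{abstract}

\section{Introduction}

Consider the elastic waves generated in $\R^3$ by a force $F(x,t)$ which acts in a bounded region during a time interval $[0,T_0]$. The displacement $U$ solves
\begin{equation}\label{lame}
\rho(x)\,\partial_{tt}U=\nabla\cdot(\cC(x):\nabla U)+F(x,t),\qquad U=0\quad\text{for }t<0.
\end{equation}
The density $\rho$ and the stiffness tensor $\cC$ are unknown in a bounded domain $\Omega$. Outside $\Omega$ the tensor $\cC=\cC_0$ is constant and isotropic, so that the operator in \eqref{lame} becomes
\[
LU:=\mu\Delta U+(\lambda+\mu)\nabla\nabla\cdot U,\qquad \mu>0,\quad 3\lambda+2\mu>0,
\]
and $\rho$ equals a known realization of a random \emph{background} $\varrho$. On the cells $Q_z=z+[0,1)^3$, $z\in\Z^3$, we suppose that
\begin{equation}\label{H}
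\varrho=\rho_0+(1+|z|)^{-p}\,\eta_z,\qquad 0<\rho_-\le\varrho\le\rho_+ .
\end{equation}
Here $\rho_0$ is a deterministic function and $p\ge0$. The $\eta_z$ are independent, uniformly bounded random functions on $Q_z$, and for some $\sigma>0$
\begin{equation}\label{var}
\operatorname{Var}\Big(\int_{Q_z}\eta_z\,dx\Big)\ge\sigma^2\quad\text{for all but finitely many }z.
\end{equation}
A two-phase random checkerboard of any nonzero contrast is an example. The background may also be smooth, constant on a large ball and asymptotically constant. For a point $x_0\notin\overline\Omega$ and a unit vector $e$, the measurement is the \emph{seismogram}
\[
t\mapsto e\cdot U(x_0,t).
\]
We ask what this one scalar function tells us about $F$, $\rho$ and $\cC$.

Inverse source problems for hyperbolic equations have been studied extensively since Bukhgeim \& Klibanov \cite{BK}. Our starting point is the work of Bao, Hu, Kian \& Yin \cite{BHKY} on sources $F=f(x)g(t)$ in a homogeneous elastic medium. They determine $f$ from the field on a sphere when $g$ is known, and $g$ from one receiver when $f$ is known. For later results in known media we refer to Hu \& Kian \cite{HK}, Bao, Li \& Zhao \cite{BLZ}, and de Hoop, Lassas, Lu \& Oksanen \cite{HLLO}, all of which use data on a surface or an open set.

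Much less is known when the medium is unknown too. Even for the scalar equation with data on a closed surface, simultaneous recovery is described as an open problem in \cite{KL,Mo}, and its linearization is unstable \cite{SU}. Uniqueness has been proved under structural assumptions on the unknowns by Liu \& Uhlmann \cite{LU}, Kian \& Uhlmann \cite{KU}, Kian \& Liu \cite{KL} and Moradifam \cite{Mo}; see Gao, Liu \& Liu \cite{GLL} for elasticity. Feizmohammadi \cite{Fe} treats one dimension, and Feizmohammadi \& Krupchyk \cite{FK} treat generic unknowns observed on an open subset of a manifold. On the other hand, physicists know that multiple scattering can replace an array of sensors, and that time reversal works with a single channel; see Draeger \& Fink \cite{DF} and Pierrat et al.\ \cite{PVFC}. Mathematical studies of this effect, such as \cite{BF,BPZ,BR}, describe refocusing in asymptotic regimes.

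This paper shows that a random exterior gives exact uniqueness from one receiver, with no genericity, monotonicity, smallness or non-trapping condition on the unknowns. The following statements hold on one event of probability one.
\begin{description}
\item[(i)] The seismogram of a radiating source cannot decay faster than every power of $t$. One receiver thus detects every source that can be detected from far away; see Theorem \ref{main}(i).
\item[(ii)] Any tail of the seismogram of an unknown radiating source determines the Dirichlet-to-Neumann map of $\Omega$ and the radiated field. The body may be anisotropic and merely measurable; see Theorem \ref{main}(ii).
\item[(iii)] For a smooth isotropic body the seismogram determines $\rho,\lambda,\mu$ and the whole wave for $t>T_0$. It also determines the source in the usual classes; see Theorem \ref{iso}. The acoustic version is Corollary \ref{scalar}.
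\end{description}
In (iii) we pass from the Dirichlet-to-Neumann map to variable Lam\'e parameters by a recent preprint of Diao, Dong, Durdiev \& Zhou \cite{DDDZ}; see \cite{OA} for the static problem. Nothing else in the paper depends on these preprints. Our results need a known background and an unbounded observation time. We prove no stability estimate, and we do not settle the problem with a homogeneous exterior.

The proof compares two counts. Near zero frequency, the Laplace transforms of all possible seismograms lie very close to one space of fixed finite dimension. However, each new frequency scale probes a new shell of independent cells, and changing at most four of them separates two essentially different explanations of the data. So there are more independent conditions than degrees of freedom.

Several ingredients come from elsewhere. Low-frequency expansions were used for passive problems in \cite{LU,KU,KL}. Polynomially growing solutions replace polynomials in homogenization theory \cite{AL}. Deriving a small-ball estimate from a lower bound on the influence of a site is an idea of Bourgain \& Kenig \cite{BoK}. The determinant argument is the one used by Russo \& Van Roy \cite{RV} to bound the eluder dimension of a linear class.

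The paper is organized as follows. Section \ref{pre} contains estimates for the Green's tensor. The main theorem is proved in Section \ref{sec:main} and applied to parameters and source terms in Section \ref{sec:par}. Four auxiliary lemmas are proved in Section \ref{app}.

\section{Preliminaries}\label{pre}

We write $B_r=\{|x|<r\}$ and denote the bilinear duality pairing by $\la\cdot,\cdot\ra$. Function spaces are vector valued. The Kelvin matrix
\[
\Gamma(x)=\alpha\frac{I}{|x|}+\beta\frac{xx^\top}{|x|^3},\qquad
\alpha=\frac{\lambda+3\mu}{8\pi\mu(\lambda+2\mu)}>0,\quad \beta=\frac{\lambda+\mu}{8\pi\mu(\lambda+2\mu)}>0,
\]
satisfies $-L\Gamma=\delta I$. We also write $\Gamma$ for the kernel $\Gamma(x-y)$ and for the convolution operator. ``Interior estimates'' always means the standard ones for $L$.

A \emph{medium} is a bounded measurable pair $m=(\rho,\cC)$, where $\rho$ is uniformly positive and $\cC$ has the usual symmetries and is uniformly positive on symmetric matrices. For $s>0$ put
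\[
L_m=\nabla\cdot(\cC:\nabla),\qquad P(s)=s^2\rho-L_m,\qquad G(s)=P(s)^{-1}.
\]
The kernel of $G(s)$ satisfies $G(x,y)^\top=G(y,x)$. Let $\Gamma_m$ be the inverse of $-L_m$ on $\{u\in L^6:\nabla u\in L^2\}$. For $s\ge0$ let $\Lambda(s):H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ be the Dirichlet-to-Neumann map of $P(s)$ in $\Omega$.

A \emph{source} is a real distribution in $t$, supported in $[0,T_0]$, with values in $L^2(B_R)$ for some $R$. Its Laplace transform $\hat F(s)=\int e^{-st}F\,dt$ is entire, and $\hat U(s)=G(s)\hat F(s)$. Initial data correspond to $F=a(x)\delta(t)+b(x)\delta'(t)$.

\begin{definition}
A source is \emph{non-radiating} if there is a ball outside which $U$ vanishes for all $t$. Otherwise it is \emph{radiating}.
\end{definition}

For $\phi\in C_0^\infty(\R)$, all time derivatives of $U*\phi$ have bounded energy. Hence $U*\phi$ is bounded and continuous near $x_0$, and the seismogram is a well-defined distribution. We call a distribution \emph{rapidly decreasing} if each of its convolutions with such a $\phi$ is $O(t^{-k})$ as $t\to+\infty$, for every $k$. This holds in particular if it vanishes for large $t$. If a seismogram, or the difference of two, is rapidly decreasing, then its Laplace transform has Taylor expansions of all orders at $s=0+$.

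\begin{lemma}\label{green}
Suppose that $R^{-1}\le\rho,\cC\le R$, and that $\cC=\cC_0$ outside $B_R$ and in the ball $B(x_0,1/R)\subset B_R$. Let $0<s\le1$ and $f\in L^2(B_R)$. The following hold with constants depending only on $R,\lambda,\mu$.

{\rm(i)} $\|G\|_{L^2\to H^1}\le Cs^{-2}$, and $|Gf(x)|\le C\|f\|_{L^2}$ if $x=x_0$ or $|x|\ge2R$.

{\rm(ii)} If $\cC\equiv\cC_0$, then $|G(x,y)-\Gamma(x-y)|\le Cs$ for all $x\ne y$. In general,
\[
|G(x,y)-\Gamma(x-y)|\le C(s+|y|^{-2})\quad\text{if }|y|\ge3R\text{ and either }x=x_0\text{ or }|x|\ge2R.
\]

{\rm(iii)} Changing $\rho$ within its bounds outside $B_r$, $r\ge R$, changes $Gf(x_0)$ by at most $Cs^{-2}e^{-csr}\|f\|_{L^2}$.
\end{lemma}

\begin{proof}
(i) Korn's inequality gives $\la Pu,u\ra\ge c(\|\nabla u\|_{L^2}^2+s^2\|u\|_{L^2}^2)$. This yields the first bound and $\|Gf\|_{L^6}\le C\|f\|_{L^{6/5}}$. Interior $H^2$ estimates give the pointwise bound.

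(ii) Let $\cC\equiv\cC_0$. By scaling we may take $s=1$. For a cutoff $\chi$ of unit size equal to one near $y$,
\[
G(\cdot,y)=\chi\Gamma(\cdot-y)+G\big([L,\chi]\Gamma(\cdot-y)-\rho\chi\Gamma(\cdot-y)\big).
\]
The last term is bounded in $H^2(\R^3)\subset L^\infty$, which proves the first claim. In general, let $G^0$ belong to $(\rho,\cC_0)$. Then $G(\cdot,y)=G^0(\cdot,y)+G(L_m-L)G^0(\cdot,y)$. On $B_{2R}$ the function $G^0(\cdot,y)$ differs from the constant $\Gamma(y)$ by $O(s+|y|^{-2})$. Its gradient in $L^2(B_R)$ therefore has this size, and we estimate the last term as in (i).

(iii) Testing $Pu=f$ against $e^{2cs\min(|x|,n)}u$ with $c$ small, and letting $n\to\infty$, gives $\|e^{cs|x|}u\|_{L^2}\le Cs^{-2}\|f\|_{L^2}$. Now use (i), interior estimates and the resolvent identity for the new density $\tilde\rho$,
\begin{equation}\label{res}
\tilde G-G=-s^2\tilde G(\tilde\rho-\rho)G=-s^2G(\tilde\rho-\rho)\tilde G. \qedhere
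\end{equation}
\end{proof}

\section{Unique determination of boundary maps and radiated fields}\label{sec:main}

Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{H} and \eqref{var}. Almost every background $\varrho$ has the following property. Let $\Omega$ be any bounded smooth domain with connected complement, let $x_0\notin\overline\Omega$ and $|e|=1$. For $i=1,2$, let $m_i$ be any medium equal to $(\varrho,\cC_0)$ outside $\Omega$, and let $U_i$ be the field of any source $F_i$ in $m_i$. Suppose that $F_1$ is radiating.

{\rm(i)} The seismogram $e\cdot U_1(x_0,\cdot)$ is not rapidly decreasing.

{\rm(ii)} If $e\cdot(U_1-U_2)(x_0,\cdot)$ is rapidly decreasing, then $\Lambda_1(s)=\Lambda_2(s)$ for all $s\ge0$, and there is a ball outside which $U_1=U_2$ for all $t$.
\end{theorem}

\begin{remark}
Assertion {\rm(i)} fails in every medium that is homogeneous and isotropic outside a ball $B_R\ni x_0$. Indeed, let $c_p$ be the exterior P-wave speed and $0\ne\phi\in C_0^\infty(R,R+1)$. The wave $\nabla(\phi(|x|-c_pt)/|x|)$ has compactly supported initial data and vanishes in $B_R$ for $t\ge0$. Thus the fluctuations may decay at any polynomial rate, but cannot be confined to a bounded set.
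\end{remark}

\subsection{Reduction to the frequency domain}

Let $\cK$ be the set of all measurable functions on $\R^3$ with values in $[\rho_-,\rho_+]$. For a large integer $R$, a \emph{configuration of size $R$} is a tuple $\Xi=(m_1,m_2,f_1,f_2,x_0,e)$ of the following kind. The media $m_i$ are prescribed in $B_R$ and satisfy there the hypotheses of Lemma \ref{green}. The functions $f_i:\{|s|<1/R\}\to L^2(B_R)$ are holomorphic, real for real $s$, and bounded by $R$. The set of configurations is not random.

Given $\varrho\in\cK$, we extend $m_i$ by $(\varrho,\cC_0)$ and put
\[
u_i(s)=G_i(s)f_i(s),\qquad \psi(s)=e\cdot(u_1-u_2)(x_0,s),\qquad 0<s<1/R.
\]
We call $\Xi$ \emph{effective} for $\varrho$ if both of the following hold:
\begin{itemize}
\item $u_1$ does not vanish identically on $\{|x|>3R\}\times(0,1/R)$;
\item either $f_2=0$, or $G_1-G_2$ does not vanish identically on $\{|x|,|y|>3R\}\times(0,1/R)$.
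\end{itemize}
By analyticity, $(0,1/R)$ may be replaced here by any subinterval.

\begin{proposition}\label{key}
For almost every $\varrho$ there is no effective configuration for which $\psi$ has Taylor expansions of all orders at $s=0+$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{main}.}
Take $f_i=\hat F_i$ and $R$ large. Assertion (i) is Proposition \ref{key} with $f_2$ replaced by zero.

In case (ii) the proposition shows that $G_1=G_2$ on $\{|x|,|y|>3R\}$. For $\phi_i\in C_0^\infty(|x|>3R)$ and $w_i=G_i\phi_i$ we have
\begin{equation}\label{aless}
\la\phi_2,(G_1-G_2)\phi_1\ra=\la w_2,(P_2-P_1)w_1\ra=\la(\Lambda_2-\Lambda_1)w_1,w_2\ra_{\partial\Omega}.
\end{equation}
The traces of these $w_i$ are dense in $H^{1/2}(\partial\Omega)$. Indeed, if $h\in H^{-1/2}(\partial\Omega)$ annihilates them, then $z=G_i(h\,dS)$ vanishes for $|x|>3R$. We use the unique continuation theorem \cite[Theorem 1.2]{LNUW}: on a connected open set, a nontrivial solution of an isotropic Lam\'e system with Lipschitz moduli and a bounded zeroth order coefficient cannot vanish on an open subset. It gives $z=0$ outside $\Omega$. Then $z\in H^1_0(\Omega)$ and $P_iz=0$ in $\Omega$, so $z=0$ and $h=0$. Hence $\Lambda_1(s)=\Lambda_2(s)$ for small $s>0$, and by analyticity for all $s\ge0$.

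It follows that $G_1\phi=G_2\phi$ outside $\Omega$ whenever $\phi$ vanishes in $\Omega$, since both solve the same coercive exterior problem. Let $w(s)\in H^1_0(B_{3R})$ solve $P_2w=f_2$; it is holomorphic near $s=0$. Choose $\chi\in C_0^\infty(B_{2R})$ with $\chi=1$ near $\overline{B_R}$. Then $u_2=\chi w+G_2[L,\chi]w$, and so
\[
u_1-u_2=G_1f-\chi w\quad\text{outside }\Omega,\qquad f:=f_1-[L,\chi]w.
\]
Thus $e\cdot(G_1f)(x_0)$ has Taylor expansions of all orders. By Proposition \ref{key}, the configuration $(m_1,m_1,f,0,x_0,e)$, taken with a larger size, is not effective. Therefore $u_1=u_2$ outside a fixed ball for small $s$. The Laplace transform is injective, and (ii) follows. \hfill$\Box$

\medskip
The rest of this section proves Proposition \ref{key}.

\subsection{Finite-dimensional approximation of the data}

\begin{lemma}\label{dim}
For all integers $R,A$ there is an integer $d$ with the following property. For all large $D$ and every $\varrho\in\cK$ there is a space $\cE$ of real functions on $(0,1/D]$, of dimension at most $d$ and containing the polynomials of degree $\le A$, such that the function $\psi$ of every configuration of size $R$ is uniformly within $D^{-A}$ of an element of $\cE$.
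\end{lemma}

\begin{proof}
Constants may depend on $R$ and $A$. Let $\cH=H^1(B_R)$ and identify $\cH'$ with the elements of $H^{-1}(\R^3)$ supported in $\overline{B_R}$. Let $G^b$ belong to $(\varrho,\cC_0)$, and consider the symmetric operator $H(s)=G^b(s)-\Gamma:\cH'\to\cH$. Lemma \ref{green}(ii) and interior estimates in each variable of its kernel give
\[
\|Hf\|_{L^\infty(\R^3)}+\|Hf\|_{\cH}\le Cs\|f\|_{\cH'}.
\]

\emph{Step 1.} Put $n=A+1$. We claim that $H(s)$, $s\le1/D$, is within $CD^{-n}$ of a space of operators which has bounded dimension and does not depend on $s$.

For $0\le k\le n$ let $a_k=D^{(2n-k)/(4n)}$ and $T_kv=\Gamma(\varrho1_{B_{a_k}}v)$. Since $a_k\le D^{1/2}$, we have $\|s^2T_k\|_{L^\infty\to C^1}\le C/D$. Let $\|f\|_{\cH'}\le1$ and $z=Hf$. From $Lz=s^2\varrho(\Gamma f+z)$ we get
\[
z=-s^2T_k(\Gamma f+z)+h_k,\qquad Lh_k=0,\quad |h_k|\le C\quad\text{in }B_{a_k}.
\]
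The Taylor polynomial $p_k$ of $h_k$ of degree $4n^2$ approximates $h_k$ in $C^1(B_{a_{k+1}})$ up to $C(a_{k+1}/a_k)^{4n^2}=CD^{-n}$. Define $z_0=0$ and $z_{k+1}=-s^2T_k(\Gamma f+z_k)+p_k$. Then
\[
\|z-z_{k+1}\|_{C^1(B_{a_{k+1}})}\le CD^{-1}\|z-z_k\|_{L^\infty(B_{a_k})}+CD^{-n},
\]
so that $\|z-z_n\|_\cH\le CD^{-n}$. Moreover $z_n\in S(s)f+E$. Here $S$ is an operator polynomial of degree $\le n$ in $s^2$, and $E\subset\cH$ is spanned by the images of the polynomials of degree $\le4n^2$ under $T_{n-1}\cdots T_{k+1}$, $0\le k<n$.

Let $\Pi$ be the orthogonal projection onto $E$, and let primes denote transposes. We have shown that $(I-\Pi)(H-S)=O(D^{-n})$. Since $H'=H$,
\[
H=(I-\Pi)S+\Pi S'(I-\Pi')+\Pi H\Pi'+O(D^{-n}).
\]
The third term lies in a space of dimension $(\dim E)^2$. This proves the claim.

\emph{Step 2.} Let $(m,f)$ be one of the pairs $(m_i,f_i)$, and put $V(s)=s^2(\rho-\varrho)+L-L_m:\cH\to\cH'$. On $B_R$ the field $u=Gf$ solves
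\begin{equation}\label{LS}
\big(I+(\Gamma+H)V(s)\big)u=(\Gamma+H)f(s).
\end{equation}
The operator $I+\Gamma V(0)$ has the uniformly bounded inverse $I-\Gamma_mV(0)$. Let $\gamma=\Gamma(\cdot-x_0)e$, and let $\chi\in C_0^\infty(B(x_0,1/R))$ equal one near $x_0$. Then
\begin{equation}\label{eval}
e\cdot u(x_0)=\la f-s^2\rho u,\chi\gamma\ra+\la u,[L,\chi]\gamma\ra .
\end{equation}
By \eqref{LS} and \eqref{eval}, $\psi(s)=\Theta(s,H(s))$, where $\Theta$ is holomorphic and bounded near the origin of $\mathbb C\times\mathcal L(\cH',\cH)$. The neighborhood and the bound do not depend on $\Xi$ or $\varrho$. Replace $\Theta$ by its Taylor polynomial of degree $A$, and $H(s)$ by the approximation of Step 1. The error is $O(D^{-A-1})$. The result is a polynomial of degree $\le A$ in $s$ and the coordinates of that approximation. These coordinates are functions of $s$ that do not depend on $\Xi$, so we let $\cE$ consist of all such polynomials.
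\end{proof}

\subsection{Lower bounds far from the source}

For an integer $M$ and large $D$ we introduce the scales
\[
\kappa=D^{1/(2M+2)},\qquad r_j=D\kappa^{2j},\qquad s_j=\frac1{\kappa r_j}.
\]
For $1\le j\le M$ we have $r_j,1/s_j\in[D,D^2]$ and $s_jr_{j+1}=\kappa$. We say that $\Xi$ is \emph{$N$-visible at step $j$} if, at $s=s_j$ and for every background in $\cK$ which agrees with $\varrho$ on $B_{r_j}$,
\begin{equation}\label{vis}
\sup_{r_j/2\le|x|\le r_j}|u_1|>D^{-N}\qquad\text{and, unless }f_2=0,\qquad
\sup_{r_j/2\le|x|,|y|\le r_j}|G_1-G_2|>D^{-N}.
\end{equation}
This property depends on $\varrho$ only through its restriction to $B_{r_j}$.

\begin{lemma}\label{low}
If $\Xi$ is effective for $\varrho\in\cK$, then there is an integer $N$ with the following property. For each $M$ and all sufficiently large $D$, the configuration $\Xi$ is $N$-visible at the steps $1,\dots,M$.
\end{lemma}

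It is essential that $N$ does not depend on $M$.

\begin{proof}
A \emph{formal solution} for a medium $m$ is a series $\sum_{k\ge0}s^kw_k$ with $w_k\in H^1_{\rm loc}$ and $L_mw_k=\rho w_{k-2}$, where $w_{-1}=w_{-2}=0$. We call it \emph{tempered} if each $w_k$ is defined on $\R^3$ and grows at most polynomially.

Let $b>0$ be a non-integer, and let $g\in L^2_{\rm loc}$ be $O(|x|^{b-2})$ for $|x|\ge2R$. With the kernel $\Gamma^b$ of Lemma \ref{kernel}, put
\[
w^0(x)=-\int_{|y|>2R}\Gamma^b(x,y)g(y)\,dy,\qquad w=w^0+\Gamma_m(L_mw^0-g).
\]
Then $L_mw=g$ and $w=O(|x|^b)$. Hence any finite polynomially growing segment $w_0,\dots,w_n$ can be continued to a tempered solution such that, for some $a\in\mathbb N+\frac12$,
\begin{equation}\label{growth}
|w_k(x)|\le C_k|x|^{a+k},\qquad |x|\ge2R,\quad k\ge0.
\end{equation}

\emph{Step 1.} We claim that for $R<r<3R$, every finite segment of a formal solution in $B_{3R}$ is a limit in $H^1(B_r)$ of segments of tempered solutions.

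First let $L_mh=0$ in $B_{r'}$, where $r<r'<3R$. Take $\chi\in C_0^\infty(B_{r'})$ equal to one near $\overline{B_r}$, and put $g=-[L,\chi]h$. Then $\chi h=\Gamma g+\Gamma_m(L_m-L)\Gamma g$. The function $\Gamma g$ is annihilated by $L$, and so is biharmonic, in a ball larger than $B_r$. Its expansion in homogeneous polynomials therefore converges in $H^1(B_r)$, and the partial sums $q$ satisfy $Lq=0$. The polynomially growing solutions $q+\Gamma_m(L_m-L)q$ of $L_mw=0$ thus converge to $h$ in $H^1(B_r)$.

Now argue by induction on the length of the segment. Approximate $w_0,\dots,w_{k-1}$ on $B_{r'}$, and continue the approximation by some $\tilde w_k$. Then $L_m(w_k-\tilde w_k)$ is small in $L^2(B_{r'})$. So $w_k-\tilde w_k$ is close in $H^1(B_{r'})$ to a solution $h$ as above. Adding an approximation of $h$ to $\tilde w_k$ proves the claim.

\emph{Step 2.} The solution of $P_i(s)w=0$ in $B_{3R}$ with fixed Dirichlet data is holomorphic near $s=0$, and its Taylor series is a formal solution. For fixed small $s>0$, every $G_i(s)\phi$ with $\phi\in C_0^\infty(|x|>3R)$ arises in this way. We use effectiveness, the identity $\la f_1,G_1\phi\ra=\la u_1,\phi\ra$, and the first identity in \eqref{aless}. They give formal solutions $w,w^{(1)}$ for $m_1$ and $w^{(2)}$ for $m_2$ such that the power series
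\begin{equation}\label{pair}
\la f_1,w\ra\qquad\text{and, unless }f_2=0,\qquad\la w^{(2)},(P_2-P_1)w^{(1)}\ra
\end{equation}
each have a nonzero coefficient of order at most some $n$. These coefficients depend continuously on the terms of order $\le n$ in $H^1(B_R)$. By Step 1 we may assume that the formal solutions are tempered and satisfy \eqref{growth} with a common $a$.

\emph{Step 3.} Fix $M$, and write $r=r_j$, $s=s_j$. For each of these solutions put $W=\sum_{k\le J}s^kw_k$, with $J\ge n$. Let $\chi$ be a cutoff at scale $r$, equal to one on $B_{r/2}$ and supported in $B_r$. For any background which agrees with $\varrho$ on $B_r$,
\[
P(\chi W)=E+\chi\rho\,(s^{J+1}w_{J-1}+s^{J+2}w_J),\qquad E:=-[L,\chi]W.
\]
Here $E$ is supported in $r/2\le|x|\le r$. Since $sr=1/\kappa$, it follows from \eqref{growth}, interior estimates and Lemma \ref{green}(i) that
\[
\|E\|_{L^1}\le C_Jr^{a+1},\qquad\|W-GE\|_{H^1(B_R)}\le C_J\kappa^{1-J}r^{a+2}.
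\]
Choose $J$, depending on $M$, so that the last bound is at most $s^{n+2}$ for large $D$. The pairings \eqref{pair} of the truncated sums exceed $s^{n+1}$ in modulus for large $D$. Up to $O(s^{n+2})$ they equal $\la u_1,E\ra$ and $\la E^{(2)},(G_1-G_2)E^{(1)}\ra$. This gives \eqref{vis} with $N=2n+4a+7$.
\end{proof}

\subsection{Influence of distant cells}

Let $Z_j$ be the collection of cells contained in $\{2r_j<|x|<3r_j\}$.

\begin{lemma}\label{anti}
There is $c_*>0$, depending only on the law of $\varrho$, such that the following holds for all $R,N,M$ and all $D\ge D_0(R,N,M)$. Fix the background outside the cells of $Z_j$ arbitrarily in $[\rho_-,\rho_+]$, and draw it at random on $Z_j$ according to \eqref{H}. If $\Xi$ has size $R$ and is $N$-visible at step $j$, then for every $y\in\R$
\[
\PP\big(|\psi(s_j)-y|>D^{-N_1}\big)\ge c_*,\qquad N_1:=2N+8p+25.
\]
\end{lemma}

\begin{proof}
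Write $r=r_j$ and $s=s_j$. The constants $c,C$ may depend on $R,N,M$. The symbol $o(\cdot)$ refers to $D\to\infty$ and is uniform in $j$, $\Xi$ and the background. Let
\begin{equation}\label{shells}
S=\{2\le|\xi|\le3\},\qquad S'=\{\tfrac12\le|\xi|\le4\},\qquad S''=\{\kappa^{-1/2}\le|\xi|\le\kappa^{1/2}\}.
\end{equation}

\emph{Step 1: normalization.} First fill the cells of $Z_j$ with the constant $\rho_-$. Choose a non-integer $b$ with $\kappa^{-b/2}\le D^{-2N-5}$. By Lemma \ref{doubling} and \eqref{vis}, $h:=\sup_{\xi\in S}|u_1(r\xi)|\ge cD^{-N}$. Define
\[
\mathsf u_i(\xi)=h^{-1}u_i(r\xi),\qquad \mathsf v_i(\xi)=rG_i(r\xi,x_0)e,\qquad g_i(\xi,\eta)=rG_i(r\xi,r\eta),
\]
\[
K_i(\xi,\eta)=\mathsf u_i(\xi)\mathsf v_i(\eta)^\top+\mathsf v_i(\xi)\mathsf u_i(\eta)^\top,\qquad X=K_1-K_2,\qquad Y=g_1-g_2,
\]
and $\varepsilon=\sup_{S\times S}(|X|+|Y|)$. By Lemma \ref{green}(ii), on $S'$ and for every filling of $Z_j$,
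\begin{equation}\label{kelvin}
g_i=\Gamma+o(1),\qquad\mathsf v_i=\Gamma e+o(1).
\end{equation}
On $S''$ the functions $\mathsf u_1,X,Y$ are $O(D^{N+2})$ and solve $Lw=\kappa^{-2}\varrho(r\,\cdot)w$ in each variable. Applying Lemma \ref{doubling} in both variables gives $\sup_{S'\times S'}(|X|+|Y|)\le C(\varepsilon+D^{-N-3})$. If $f_2\ne0$, the left side exceeds $D^{-N}$ by \eqref{vis}. If $f_2=0$, then $X=K_1$, and $\varepsilon\ge c$ by \eqref{kelvin}. In both cases
\begin{equation}\label{norm}
\varepsilon\ge cD^{-N},\qquad\sup_{S'\times S'}(|X|+|Y|)\le C\varepsilon,\qquad\sup_{S'}|\mathsf u_1|\le C.
\end{equation}

\emph{Step 2: choice of the cells.} For matrix kernels $K,g$ and distinct points $\xi_1,\dots,\xi_k$, define the sum over permutations
\begin{equation}\label{Phi}
\Phi_k(K,g)=\sum_\pi\tr\big[g(\xi_{\pi_1},\xi_{\pi_2})\cdots g(\xi_{\pi_{k-1}},\xi_{\pi_k})K(\xi_{\pi_k},\xi_{\pi_1})\big],
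\end{equation}
and let $\Phi_k'(K;X,Y)$ be the derivative of $\Phi_k(K+\tau X,\Gamma+\tau Y)$ at $\tau=0$. We claim that for large $D$ there are $k\in\{2,3,4\}$ and points $\xi_1,\dots,\xi_k\in S$, at distance at least $c$ from each other and from $\partial S$, such that
\begin{equation}\label{theta}
\vartheta:=\Phi'_k(K_1;X,Y)(\xi_1,\dots,\xi_k)\quad\text{satisfies}\quad|\vartheta|\ge c\,\varepsilon.
\end{equation}
Otherwise there is a sequence of counterexamples with $D\to\infty$ and $c\to0$. By \eqref{norm} and interior estimates, $\mathsf u_1$, $X/\varepsilon$ and $Y/\varepsilon$ are uniformly Lipschitz near $S$ and $S\times S$. A subsequence converges uniformly to functions $\mathsf u,X_*,Y_*$, with $\mathsf u\not\equiv0$ and $(X_*,Y_*)\not\equiv0$. The limits are annihilated by $L$ in each variable. They are analytic, because $\Delta_\xi^2+\Delta_\eta^2$ is elliptic. All the corresponding $\Phi'_k$ vanish, which contradicts Lemma \ref{rigid}.

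\emph{Step 3: other fillings.} Change the density on $Z_j$ by $\phi(x/r)$, staying in $\cK$, and keep the numbers $h,\varepsilon,\vartheta$ fixed. Let $J_i$ be the operator on $C(S)$ with kernel $\kappa^{-2}g_i(\xi,\eta)\phi(\eta)$, and let $T_i=(I+J_i)^{-1}$. Then
\[
T_i=I+O(\kappa^{-2}),\qquad T_1-T_2=O(\kappa^{-2}\varepsilon).
\]
By \eqref{res}, the new kernels are $T_iK_iT_i^\top$ and $T_1YT_2^\top$, where the right factor acts on the second variable. In particular the new $X$ is
\[
T_2XT_2^\top+(T_1K_1T_1^\top-T_2K_1T_2^\top).
\]
So on $S\times S$ the kernel $K_1$ changes by $o(1)$, while $X$ and $Y$ change by $o(\varepsilon)$.

Let $Q^l\in Z_j$ be the cell containing $r\xi_l$. We combine the last estimate with \eqref{kelvin} and the Lipschitz bounds of Step 2. For every filling and all $x_l\in Q^l$, we obtain at the points $x_l/r$
\begin{equation}\label{diff}
\Phi_k(K_1,g_1)-\Phi_k(K_2,g_2)=\Phi_k(X,g_2)+\Phi_k(K_1,g_2+Y)-\Phi_k(K_1,g_2)=\vartheta+o(\varepsilon).
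\end{equation}

\emph{Step 4: resampling.} Draw the random filling, and draw an independent copy on each $Q^l$. Let $\phi_l$ be the copy minus the original, extended by zero outside $Q^l$. Consider the backgrounds $\varrho+\sum_l\tau_l\phi_l\in\cK$ with $\tau\in[0,1]^k$. Since $\partial_{\tau_l}G_i=-s^2G_i\phi_lG_i$, formula \eqref{diff} gives
\[
\partial_{\tau_1}\cdots\partial_{\tau_k}\psi(s)=\frac{(-s^2)^kh}{2r^k}\int\phi_1(x_1)\cdots\phi_k(x_k)\,\big(\vartheta+o(\varepsilon)\big)\,dx_1\cdots dx_k .
\]
The factor $\frac12$ appears because the two terms of $K_i$ contribute equally to \eqref{Phi}, as one sees by reversing $\pi$.

Write $Q^l=Q_{z_l}$. We have $|\phi_l|\le C(1+|z_l|)^{-p}$. By \eqref{var}, boundedness and independence, the event that
\[
\Big|\int\phi_l\,dx\Big|\ge\sigma(1+|z_l|)^{-p}\quad\text{for all }l\le k
\]
has probability at least some $c_1>0$ depending only on the law of $\varrho$. On this event we integrate over $\tau\in[0,1]^k$. By \eqref{norm} and \eqref{theta}, the alternating sum of the values of $\psi(s)$ at the $2^k$ corners has modulus at least
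\[
c\,s^{8}r^{-4-4p}h\varepsilon\ge cD^{-2N-8p-24}>16D^{-N_1}.
\]
Hence $|\psi(s)-y|>D^{-N_1}$ at one of the corners. All corners have the same law, so $c_*=c_1/16$ will do.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Fix integers $R,N$. Let $A=\lceil N_1\rceil+1$ and take $d$ from Lemma \ref{dim}. Then fix $M$, and let $D$ be a large integer. Denote by $\psi_j$ the value of $\psi(s_j)$ when $\varrho$ is replaced by $\rho_-$ outside $B_{r_{j+1}}$. By Lemma \ref{green}(iii),
\begin{equation}\label{trunc}
|\psi_j-\psi(s_j)|\le CD^4e^{-c\kappa}\le D^{-A}.
\end{equation}
A \emph{candidate} is a pair $(\Xi,q)$, where $\Xi$ has size $R$ and $q$ is a polynomial of degree $\le A$ with $|q(s_j)|\le D$ for all $j\le M$. It \emph{survives at step $j$} if $\Xi$ is $N$-visible at step $j$ and
\[
|\psi_i-q(s_i)|<2D^{-A}\quad\text{for all }i<j.
\]
Survival at step $j$ depends only on $\varrho|_{B_{r_j}}$. Let $\mathcal B_{M,D}$ be the event that at each step $j\le M$ some candidate survives.

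We first address measurability. The set $\cK$ is compact and metrizable in the weak-$*$ topology. If $\tilde\varrho\to\varrho$ in $\cK$, then $(\tilde\varrho-\varrho)w\to0$ in $H^{-1}$ for each $w\in L^2$. By \eqref{res} and interior estimates, $\psi_i$ and the suprema in \eqref{vis} are continuous on $\cK$. So are the minima of these suprema over all continuations of $\varrho|_{B_{r_j}}$. Thus survival is expressed by finitely many strict inequalities for functions in the separable space $C(\cK)$. There is therefore a deterministic sequence of candidates which contains a survivor whenever one exists.

Let $(\Xi_j,q_j)$ be the first member of this sequence that survives at step $j$. Call step $j$ a \emph{success} if there is no survivor, or if $|\psi_j-q_j(s_j)|>D^{-N_1}$ for $\Xi_j$. The outcome is determined by $\varrho|_{B_{r_{j+1}}}$. The cells outside $Z_j$ determine $(\Xi_j,q_j)$ and all earlier outcomes. Conditionally on them, step $j$ succeeds with probability at least $c_*$, by Lemma \ref{anti}. So the number $J$ of successes stochastically dominates a binomial variable ${\rm Bin}(M,c_*)$.

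Suppose that $\mathcal B_{M,D}$ occurs. For each successful $j$ choose $\varphi_j\in\cE$ within $D^{-A}$ of the function $\psi-q_j$ belonging to $\Xi_j$. By \eqref{trunc} and Lemma \ref{green}(i),
\[
|\varphi_j(s_i)|\le4D^{-A}\ \ (i<j),\qquad|\varphi_j(s_j)|\ge\tfrac12D^{1-A},\qquad|\varphi_j(s_i)|\le2D\ \ (i\le M).
\]
Lemma \ref{det} gives $(D^2/(128M))^J\le D^{(2A+2)d}$. Hence $J\le(2A+2)d$ once $D\ge128M$. By Fatou's lemma,
\[
\PP\Big(\liminf_{D\to\infty}\mathcal B_{M,D}\Big)\le\PP\big({\rm Bin}(M,c_*)\le(2A+2)d\big).
\]
Since $A$, $d$ and $c_*$ do not depend on $M$, the right side tends to zero as $M\to\infty$. So $\mathcal N_{R,N}=\bigcap_M\liminf_D\mathcal B_{M,D}$ is a null set.

Finally, suppose that $\varrho$ admits an effective $\Xi$ of size $R$ whose $\psi$ has Taylor expansions of all orders. Take $N$ from Lemma \ref{low}, and let $q$ be the Taylor polynomial of $\psi$ of degree $A$. Then $\psi(s_i)-q(s_i)=O(D^{-A-1})$. For each $M$ and all large $D$, the candidate $(\Xi,q)$ therefore survives at every step. Hence $\varrho$ belongs to the null set $\bigcup_{R,N}\mathcal N_{R,N}$. \hfill$\Box$

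\section{Unique determination of elastic parameters and source terms}\label{sec:par}

Let $\Omega$, $x_0$ and $e$ be as in Theorem \ref{main}. We consider two classes of bodies:
\begin{description}
\item[(A)] $\cC_i$ is isotropic in $\Omega$, with $\lambda_i,\mu_i,\rho_i\in C^\infty(\overline\Omega)$; jumps across $\partial\Omega$ are allowed;
\item[(B)] $\cC_i=\cC_0$, and $\rho_i$ is only bounded and measurable.
\end{description}
In class (A) we also allow $F$ to be any distribution with compact support in $\Omega\times[0,T_0]$. Repeated use of a properly supported parametrix of $L_m$ gives a distribution $W$, with compact support in the same set, such that $F-(\rho\partial_{tt}-L_m)W$ takes values in $L^2$. The field of this new source is $U-W$. It equals $U$ outside $\Omega$ and for $t>T_0$, so Theorem \ref{main} applies to $F$.

\begin{theorem}[Uniqueness with one seismogram]\label{iso}
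Let $\varrho$ be as in Theorem \ref{main}, and let both media belong to class {\rm(A)} or both to class {\rm(B)}. Suppose that $F_1$ is radiating and that
\[
e\cdot U_1(x_0,t)=e\cdot U_2(x_0,t)\quad\text{for all sufficiently large }t.
\]
Then $\rho_1=\rho_2$, $\cC_1=\cC_2$, and $U_1=U_2$ in $\R^3\times(T_0,\infty)$. In each of the following cases it suffices to assume $F_1\ne0$, and one has in addition $F_1=F_2$:

{\rm(a)} $F_i=f_i(x)g_i(t)$, with $f_i\in L^2$ and scalar $g_i$, where $g_1=g_2$ or $f_1=f_2$;

{\rm(b)} $F_i=a_i(x)\delta(t)+b_i(x)\delta'(t)$, with $a_i,b_i\in L^2$;

{\rm(c)} in class {\rm(A)}, $F_i=F_i^0+\nabla\cdot\mathsf M_i$, where $F_i^0,\mathsf M_i$ are finite measures on $\Sigma\times[0,T_0]$ and $\Sigma\subset\Omega$ is some compact null set with connected complement.
\end{theorem}

The set $\Sigma$ need not be known. Case (c) covers finitely many point forces and moment tensors with unknown positions and time histories. It also covers an unknown slip history on an unknown planar fault, since the union of two compact planar sets has connected complement.

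\begin{proof}
Theorem \ref{main} gives $\Lambda_1=\Lambda_2$. These maps are holomorphic near $s=0$, so they agree at $s=i\omega$ for small $\omega>0$. In class (A) we apply \cite[Theorem 1.1]{DDDZ}. It states that on a bounded $C^9$ domain in $\R^3$, the Dirichlet-to-Neumann map at one frequency $\omega>0$ which is not a Dirichlet eigenfrequency determines $\lambda,\mu\in C^{16}(\overline\Omega)$ and $\rho\in C^{15}(\overline\Omega)$, provided that $\mu$, $3\lambda+2\mu$ and $\rho$ are positive on $\overline\Omega$.

In class (B) we use Calder\'on's argument \cite{Ca}. The second identity in \eqref{aless} holds for all solutions in $\Omega$. Divide it by $s^2$ and let $s\to0$ with fixed boundary values. This gives $\int_\Omega(\rho_1-\rho_2)\,w_1\cdot w_2\,dx=0$ whenever $Lw_i=0$. Take $w_i=\nabla e^{\zeta_i\cdot x}$ with $\zeta_i\cdot\zeta_i=0$ and $\zeta_1+\zeta_2=i\xi$. Then $w_1\cdot w_2=-\frac12|\xi|^2e^{i\xi\cdot x}$, so $\rho_1=\rho_2$.

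The media now coincide, and $F_1-F_2$ is non-radiating by Theorem \ref{main}. It remains to show that the field of a non-radiating source $F$ vanishes for $t>T_0$, and that $F=0$ if $F$ has one of the forms in (a)--(c).

After mollification in time, and once the source is off, $U$ is a finite energy solution of the Dirichlet problem in a large ball and vanishes near its boundary. Its projections onto the eigenspaces are time averages of $U$, so they also vanish near the boundary. By unique continuation they vanish outside $\Omega$. They then solve the system whose coefficients are extended from $\overline\Omega$ to a neighborhood, and hence vanish identically. Thus $U=0$ for $t>T_0$.

In case (b) we may take $T_0=0$. The Cauchy data $(b/\rho,a/\rho)$ of $U$ at $t=0+$ then vanish. In case (a), $\hat U=\hat g\,Gf$. If $g\ne0$, the source $f\delta(t)$ is therefore non-radiating, and $f=0$ by case (b). In case (c), $\hat U(s)$ vanishes outside $\Sigma$ by unique continuation. It is locally integrable by elliptic regularity, because $\hat F(s)$ is a sum of derivatives of measures of order at most one. Hence $\hat U=0$ and $F=0$.
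\end{proof}

As a by-product we obtain uniqueness for photoacoustic tomography with an unknown sound speed and one point detector.

\begin{corollary}\label{scalar}
For almost every $\varrho$ the following holds for all $\Omega$ and $x_0$ as above. Let $c_1,c_2$ be bounded, measurable and uniformly positive, with $c_i^{-2}=\varrho$ outside $\Omega$. Let $\partial_{tt}U_i=c_i^2\Delta U_i$ in $\R^3\times(0,\infty)$, with compactly supported Cauchy data in $H^1\times L^2$, and let $U_1\not\equiv0$. If $U_1(x_0,t)=U_2(x_0,t)$ for all large $t$, then $c_1=c_2$ and $U_1=U_2$.
\end{corollary}

\begin{proof}
Take $L=\Delta$, $\Gamma=1/(4\pi|x|)$ and $e=1$ throughout. The only step of the proof of Theorem \ref{main} that uses the algebraic form of the Kelvin matrix is Lemma \ref{rigid}, and its scalar case is proved below. Conclude as in class (B) and case (b), with $w_i=e^{\zeta_i\cdot x}$.
\end{proof}

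The dual of Theorem \ref{main}(i) is a controllability counterpart of one-channel time reversal.

\begin{corollary}
For almost every $\varrho$ the following holds for every $x_0$, every unit vector $e$ and every ball $B$. Let $V$ be the field of the force $h(t)\delta(x-x_0)e$ in the medium $(\varrho,\cC_0)$, starting from rest. As $h$ ranges over $C_0^\infty(-\infty,0)$, the states $(V,\partial_tV)|_{B\times\{0\}}$ are dense in $L^2(B)\times L^2(B)$.
\end{corollary}

\begin{proof}
Let $(a,b)$ annihilate these states, and let $U$ be the field of $a\delta(t)+b\delta'(t)$. By reciprocity,
\[
\int h(-t)\,e\cdot U(x_0,t)\,dt=\la a,V(0)\ra+\la b,\partial_tV(0)\ra=0.
\]
So the seismogram vanishes for $t>0$. By Theorem \ref{main}(i) the source is non-radiating, and $a=b=0$ as in case (b).
\end{proof}

\section{Appendix}\label{app}

The first lemma is a standard estimate for power weights.

\begin{lemma}\label{kernel}
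Let $b>0$ be a non-integer. Let $\Gamma^b(x,y)$ be $\Gamma(x-y)$ minus its Taylor polynomial in $x$, at $x=0$, of degree $\ell=\lfloor b\rfloor$. Then
\[
\int|\Gamma^b(x,y)|\,|y|^{b-2}dy\le C_b|x|^b,\qquad\int|\Gamma^b(x,y)|\,|x|^{-b-3}dx\le C_b|y|^{-b-1}.
\]
If $w$ has compact support in $\R^3\setminus\{0\}$ and $Lw\in L^\infty$, then
\begin{equation}\label{weight}
\sup|x|^{\nu}|w|\le C_b\sup|x|^{\nu+2}|Lw|\qquad\text{for }\nu=-b\text{ and }\nu=b+1.
\end{equation}
\end{lemma}

\begin{proof}
The kernel is $O(|x|^{\ell+1}|y|^{-\ell-2})$ for $|y|\ge2|x|$, and $O(|x-y|^{-1}+|x|^\ell|y|^{-\ell-1})$ otherwise. The integral bounds follow since $\ell<b<\ell+1$. Because $w$ vanishes near the origin, $w(x)=-\int\Gamma^b(x,y)Lw(y)\,dy$. Because the subtracted polynomials are annihilated by $L$, also $w(y)=-\int\Gamma^b(x,y)^\top Lw(x)\,dx$. These two formulas give \eqref{weight}.
\end{proof}

\begin{lemma}\label{doubling}
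Let $S,S',S''$ be given by \eqref{shells}, and let $b>0$ be a non-integer. If $\kappa$ is large in terms of $b$, and $|Lw|\le\rho_+\kappa^{-2}|w|$ on $S''$, then
\[
\sup_{S'}|w|\le C_b\Big(\sup_S|w|+\kappa^{-b/2}\sup_{S''}|w|\Big).
\]
\end{lemma}

\begin{proof}
Let $\chi$ equal one for $11/4\le|\xi|\le\kappa^{1/2}/4$ and be supported in $9/4\le|\xi|\le\kappa^{1/2}/2$. Put $Z=\sup|\xi|^{-b}|\chi w|$. Estimate \eqref{weight} with $\nu=-b$ and interior gradient estimates give
\[
Z\le C_b\Big(\kappa^{-1}Z+\sup_S|w|+\kappa^{-b/2}\sup_{S''}|w|\Big).
\]
Absorbing the first term bounds $w$ on $3\le|\xi|\le4$. For $\frac12\le|\xi|\le2$, use $\nu=b+1$ and a cutoff which equals one for $4\kappa^{-1/2}\le|\xi|\le9/4$ and is supported in $2\kappa^{-1/2}\le|\xi|\le11/4$.
\end{proof}

The next lemma is what separates a change of the medium from a change of the source.

\begin{lemma}\label{rigid}
Let $O=\{2<|\xi|<3\}$. Let $\mathsf u\not\equiv0$ be analytic on $O$, and put $\mathsf v=\Gamma e$ and $K(\xi,\eta)=\mathsf u(\xi)\mathsf v(\eta)^\top+\mathsf v(\xi)\mathsf u(\eta)^\top$. Let $X,Y$ be analytic kernels on $O\times O$ with
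\[
X(\xi,\eta)^\top=X(\eta,\xi),\qquad Y(\xi,\eta)^\top=Y(\eta,\xi),\qquad L_\xi Y=0.
\]
If $\Phi_k'(K;X,Y)=0$ at all distinct points of $O$ for $k=2,3,4$, then $X=Y=0$. The same is true in the scalar case.
\end{lemma}

\begin{proof}
Since $\mathsf v$ never vanishes, $K(\xi,\xi)\ne0$ wherever $\mathsf u(\xi)\ne0$. Hence $K\ne0$ on dense subsets of the diagonal and of $O\times O$.

\emph{Elastic case.} Evaluate $\Phi_4'$ at $(\xi,\xi+\epsilon\theta,\eta,\eta+\epsilon\theta')$, where $\xi\ne\eta$ and $|\theta|=|\theta'|=1$. Multiply by $\epsilon^2$ and let $\epsilon\to0$. Only the eight permutations containing both singular factors contribute, and they contribute equally. With $T=\Gamma(\theta)$ and $T'=\Gamma(\theta')$ we get
\[
\tr\big[T\,\Gamma(\xi-\eta)\,T'X(\eta,\xi)\big]+\tr\big[T\,Y(\xi,\eta)\,T'K(\eta,\xi)\big]=0.
\]
The matrices $\alpha I+\beta\theta\theta^\top$ span the symmetric matrices. So we may take $T=aa^\top$ and $T'=bb^\top$, and at $(\xi,\eta)$ we obtain
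\begin{equation}\label{bilin}
(a\cdot\Gamma b)(a\cdot Xb)+(a\cdot Yb)(a\cdot Kb)=0,\qquad a,b\in\R^3.
\end{equation}
The polynomial $a\cdot\Gamma b$ is a quadratic form of rank six, hence irreducible. So $Y$ or $K$ is a scalar multiple of $\Gamma$ at this point. As $K$ has rank at most two, the second alternative forces $K=0$. By density, with $\zeta=\xi-\eta$,
\[
(3\alpha+\beta)|\zeta|^2\,Y=(\tr Y)\,(\alpha|\zeta|^2I+\beta\zeta\zeta^\top)\quad\text{on }O\times O.
\]
Fix $\eta$, and let $Y_n(\zeta)$ be a homogeneous term in the Taylor series of $Y$ at $\xi=\eta$. It satisfies the same identity, and $LY_n=0$. An off-diagonal entry shows that $|\zeta|^2$ divides $\tr Y_n$. Hence $Y_n=q\,(\alpha|\zeta|^2I+\beta\zeta\zeta^\top)$ for a scalar polynomial $q$.

In the Fischer inner product $(q_1,q_2)=(q_1(\partial)q_2)(0)$, differentiation is adjoint to multiplication. Therefore
\[
0=(q,\tr LY_n)=\big(3\mu\alpha+\mu\beta+(\lambda+\mu)\alpha\big)\,\big\|q|\zeta|^2\big\|^2+(\lambda+\mu)\beta\sum_{i,l}\|q\zeta_i\zeta_l\|^2.
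\]
All coefficients are positive, so $q=0$. Thus $Y=0$, and \eqref{bilin} gives $X=0$.

\emph{Scalar case.} The equation $\Phi_2'=0$ reads $X\Gamma+KY=0$. Let $k_{il}$ and $y_{il}$ be the values of $K/\Gamma$ and $Y/\Gamma$ at $(\xi_i,\xi_l)$. Eliminating $X$ from $\Phi'_3=0$ gives
\[
k_{12}(y_{13}+y_{23}-y_{12})+y_{12}(k_{13}+k_{23})=(k_{13}-k_{23})(y_{13}-y_{23}).
\]
Divide by $|\xi_1-\xi_2|$ and let $\xi_2\to\xi_1=\xi$, with $\xi_3=\eta$. We find $K(\xi,\xi)Y(\xi,\eta)+Y(\xi,\xi)K(\xi,\eta)=0$. Letting $\eta\to\xi$ shows that $Y$ vanishes on the diagonal. Then $Y=0$, and so $X=0$.
\end{proof}

The last lemma is a version of the determinant argument in \cite{RV}.

\begin{lemma}\label{det}
Let $\cE$ be a space of real functions of dimension at most $d$, and let $J\le M$. Suppose that $\varphi_1,\dots,\varphi_J\in\cE$ and points $s_1,\dots,s_J$ satisfy $|\varphi_j(s_i)|\le B$ for all $i,j$, $|\varphi_j(s_i)|\le\epsilon$ for $i<j$, and $|\varphi_j(s_j)|\ge\delta>0$. Then
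\[
\Big(\frac{\delta^2}{2M\epsilon^2}\Big)^J\le\Big(1+\frac{B^2}{\epsilon^2}\Big)^d.
\]
\end{lemma}

\begin{proof}
On the restrictions of $\cE$ to $\{s_1,\dots,s_J\}$, consider the positive definite forms
\[
\mathcal Q_j(\varphi)=\frac{\epsilon^2}{B^2}\sum_{i\le J}\varphi(s_i)^2+\sum_{i\le j}\varphi(s_i)^2,\qquad 0\le j\le J.
\]
We have $\mathcal Q_{j-1}(\varphi_j)\le2M\epsilon^2$. Since $\mathcal Q_j-\mathcal Q_{j-1}$ has rank one,
\[
\frac{\det\mathcal Q_j}{\det\mathcal Q_{j-1}}=1+\max_{\varphi\ne0}\frac{\varphi(s_j)^2}{\mathcal Q_{j-1}(\varphi)}\ge\frac{\delta^2}{2M\epsilon^2}.
\]
Multiply over $j$ and use $\mathcal Q_J=(1+B^2/\epsilon^2)\mathcal Q_0$.
\end{proof}

\end{document}
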